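\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\free}{\mu^{\rm free}}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The symmetric quench]{The symmetric quench: the stochastic Ising model on regular trees and other nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

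\begin{abstract}
Start the stochastic Ising model from independent fair spins, at a temperature where many Gibbs measures coexist. Which of them does the dynamics select? On a tree with branching number $b$, Caputo and Martinelli conjectured that it selects the free state below the spin--glass point $\beta_1$, defined by $b\tanh^2\beta_1=1$. We prove this for the homogeneous tree and show that the threshold is exact: the law of the process converges to the free state if and only if $\beta\le\beta_1$. For $\beta<\beta_1$ the convergence holds for almost every initial configuration, with an algebraic rate in the mean. For $\beta>\beta_1$ every limit point is a glassy Gibbs measure. It is an atomless mixture of pure states, and its Edwards--Anderson parameter leaves zero continuously, and at least linearly, at $\beta_1$. The method is not confined to trees. On every sofic transitive graph the quench converges almost surely to the free state whenever the two--point function is bounded on $\ell^2$, and its law converges to the free state at all temperatures if and only if the graph is amenable.
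\end{abstract}

\maketitle

\section{Introduction}

Let $\cG=(V,E)$ be an infinite graph of bounded degree, and let $P_t$ be the semigroup of the Glauber dynamics for the ferromagnetic Ising model on $\cG$, at inverse temperature $\beta>0$ and zero field. Suppose that the plus and minus phases $\mu^+,\mu^-$ differ, and draw the initial configuration $\eta$ from the law $\nu$ of independent fair spins. This is a sudden quench from infinite temperature, the basic experiment in the theory of phase ordering \cite{Bray}. Nothing in it favors either sign. Two questions arise.
\begin{enumerate}[i)]
\item Does the law of the process converge to a Gibbs measure, and to which one?
\item Is the limit the same for almost every $\eta$, and how soon is it reached?
\end{enumerate}

On $\bbZ^d$ the first question has a classical answer for the averaged law $\nu P_t$. Its limit points are Gibbs measures by Holley's free energy argument \cite{Ho}. The only Gibbs measure invariant under translations and spin flip is $\frac12(\mu^++\mu^-)$ \cite{Bo,Ra}. On a tree this reasoning does not identify the limit, because invariant Gibbs measures are no longer mixtures of $\mu^+$ and $\mu^-$.

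The rigorous study of the quench on trees at positive temperature goes back to Caputo and Martinelli \cite{CM}, who proved convergence to $\mu^+$ from sufficiently biased product measures. Biased initial data have since been treated on random regular graphs \cite{GSS,LS} and on $\bbZ^2$ \cite{GS}. The unbiased case is the open problem that closes \cite{CM}. There the authors ask whether the limit is Gibbs, conjecture that it is the free state below the spin--glass point, and expect a more complex behavior beyond that point. In support of the conjecture they give a concentration estimate, which determines the limits of odd observables. Shriver \cite{Sh} later extended Holley's argument to free groups, which shows that the limit points of $\nu P_t$ are Gibbs but does not say which ones occur. The same dynamics appears in \cite{NSZ} as a natural candidate for generating the free state.

In this paper we prove the conjecture on the homogeneous tree, critical point included, and describe the limit points on the other side of the threshold. We state the result for trees first. Its extension to transitive graphs with cycles is Theorem \ref{general} in section 6.

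\subsection{The Ising model on the regular tree}
Let $\bbT$ be the tree in which every vertex has $b+1$ neighbors, $b\ge2$. Fix a vertex $o$ and put $\theta=\tanh\beta$. The free state $\free$ is the limit of the Ising measures on finite subgraphs with no boundary condition. On $\bbT$ it satisfies $\free(\si_x\si_y)=\theta^{d(x,y)}$. There are two critical points, defined by
\[
b\tanh\beta_0=1,\qquad b\tanh^2\beta_1=1 .
\]
The Gibbs measure is unique if and only if $\beta\le\beta_0$ \cite{Ge}. The free state is extremal if and only if $\beta\le\beta_1$ \cite{BRZ}.

Let $\cT$ be the tail $\si$--algebra. If $\pi$ is a Gibbs measure, then $\pi(\cdot\,|\,\cT)$ is almost surely an extremal Gibbs measure, or \emph{pure state}. The law of this random pure state is the extremal decomposition of $\pi$. The local magnetizations and the Edwards--Anderson parameter of $\pi$ are
\[
m_x=\pi(\si_x\,|\,\cT),\qquad q(\pi)=\pi(m_o^2).
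\]

\subsection{The Glauber dynamics}
For a finite set $\Lambda$ let $\mu_\Lambda^\si$ be the Gibbs measure in $\Lambda$ with boundary condition $\si$. Write $\mu_\Lambda f$ for the function $\si\mapsto\mu_\Lambda^\si(f)$. We use the heat--bath dynamics, with generator
\[
\cL f=\sum_x\,(\mu_{\{x\}}f-f).
\]
Thus $\delta_\eta P_t$ is the law at time $t$ of the process started from $\eta$. We write $\si_{t,x}$ for the spin at $x$ at time $t$ when $\eta$ has law $\nu$. Convergence of measures is weak convergence, and limit points are taken as $t\to\infty$.

\subsection{Main results}

\begin{theorem}\label{main}
Consider the Glauber dynamics on $\bbT$.
\begin{enumerate}[a)]
\item For every $\beta$ and $\nu$--almost every $\eta$, all limit points of $\delta_\eta P_t$ are Gibbs measures. So are all limit points of $\nu P_t$.
\item If $\beta\le\beta_1$, then $P_tf\to\free(f)$ in $L^2(\nu)$ for every local function $f$. In particular $\nu P_t\to\free$. If $\beta<\beta_1$, then $\delta_\eta P_t\to\free$ for $\nu$--almost every $\eta$, and there is $\gamma=\gamma(b,\beta)>0$ such that
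\begin{equation}\label{rate}
\nu\bigl(|P_tf-\free(f)|\bigr)\le C_f\,t^{-\gamma},\qquad t\ge1 .
\end{equation}
\item If $\beta>\beta_1$, then every limit point $\pi$ of $\nu P_t$ is singular with respect to $\free$, $\mu^+$ and $\mu^-$. Its extremal decomposition has no atoms, and
\begin{equation}\label{qlow}
q(\pi)\ge q_*:=\Bigl(\frac{\tanh((b+1)\beta)}{(b+1)\beta}\Bigr)^2\log\bigl(\theta\sqrt b\bigr)>0 .
\end{equation}
Moreover $\liminf_{s\to\infty}\bbE(\si_{s,o}\,\si_{s+\tau,o})\ge q_*$ for every $\tau\ge0$. The supremum of $q(\pi)$ over all limit points tends to $0$ as $\beta\downarrow\beta_1$.
\end{enumerate}
\end{theorem}

\subsection{Remarks}

\noindent{\bf 1}. The tree in \cite{CM} is rooted, with one vertex of degree $b$. Our proof uses transitivity and does not cover that variant; see section 7. We do not use the concentration estimate of \cite{CM}.

\medskip\noindent{\bf 2}. For $\beta>\beta_0$ the free state is unstable under a uniform perturbation, so we cannot argue by contraction. Instead we use three properties that the dynamics passes on to its limit points. They are Gibbs measures. They are positively associated. Their correlations obey the decay bound satisfied by every local algorithm. For $\beta\le\beta_1$ we show that only one symmetric measure has all three.

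\medskip\noindent{\bf 3}. That $\free$ cannot be a limit point for $\beta>\beta_1$ follows at once from known bounds on factors of i.i.d.\ \cite{BSV,Ly}. The new content of \emph{c)} is the description of the states that are reached instead. They differ from the free state, whose own glassy decomposition is studied in \cite{JL}. For $\beta\le\beta_1$ the free state was recently shown to be a factor of i.i.d.\ \cite{OA}, as conjectured in \cite{NSZ}. That result provides some equivariant construction of $\free$, whereas Theorem \ref{main} concerns the outcome of a prescribed dynamics.

\medskip\noindent{\bf 4}. On a tree the signs of the couplings can be removed by a change of variables that preserves $\nu$. After this change of variables, Theorem \ref{main} also describes the quench of the antiferromagnet and of the $\pm J$ spin glass on $\bbT$. It identifies $\beta_1$ as their dynamical transition point.

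\subsection{Plan of the paper}
Section 2 establishes the three properties of Remark 2 on general graphs. Section 3 proves Theorem \ref{main} from four claims. Section 4 analyzes the recursion for the cavity fields, and section 5 proves the claims. Section 6 treats transitive graphs. Section 7 lists open problems.

\section{Some preliminaries}

In this section $\cG$ is any infinite, connected, vertex--transitive graph of finite degree $\Delta$, and $B_k$ is the ball of radius $k$ around $o$. We assume that $\cG$ is \emph{sofic}. This means that there are finite graphs of degree at most $\Delta$ in which, for each $R$, the fraction of vertices whose $R$--ball is isomorphic to $B_R$ tends to one. The tree is sofic, since there are regular graphs of arbitrarily large girth. A sofic transitive graph obeys the mass transport principle \cite{AL}: $\sum_yK(o,y)=\sum_yK(y,o)$ for every nonnegative automorphism--invariant kernel $K$.

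The measures $\nu P_t$ are invariant under automorphisms and spin flip, and so are their limit points. We also use the standard finite speed of propagation estimate \cite{Li}. Up to any fixed time, the dynamics near $o$ agrees with the dynamics in $B_R$ outside an event whose probability decays faster than exponentially in $R$.

\subsection{Gibbs measures}
If $\pi$ is Gibbs, backward martingale convergence gives $\mu_\Lambda f\to\pi(f\,|\,\cT)$ as $\Lambda\uparrow V$, almost surely and in $L^2(\pi)$. In particular
\begin{equation}\label{qinf}
q(\pi)=\inf_\Lambda\pi\bigl((\mu_\Lambda\si_o)^2\bigr).
\end{equation}
Every pure state is a limit of measures $\mu^\tau_{\Lambda_n}$ for some $\tau$ \cite[Chapter 7]{Ge}, and so satisfies the FKG inequality.

Let $\Gamma(x,y)=\free(\si_x\si_y)$. We write $\|\cdot\|$ for the operator norm on $\ell^2(V)$. The next statement is Theorem 1.1 and Corollary 1.3 of Ding, Song and Sun \cite{DSS}, combined with Griffiths' inequality. For trees see also \cite[Lemma 4.1]{BKMP}.

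\begin{lemma}\label{dss}
Consider the Ising model on a finite subgraph of $\cG$ with arbitrary external fields, pinned spins included. Then $\cov(\si_x,\si_y)\le\Gamma(x,y)$. Changing the pinned value of $\si_y$ changes the mean of $\si_x$ by at most $2\Gamma(x,y)$.
\end{lemma}

\subsection{Association}
A measure is \emph{associated} if any two increasing continuous functions have nonnegative covariance. The inequality extends to bounded almost sure limits of such functions, and association is preserved under weak limits. Product measures are associated, and attractive spin systems preserve association by Harris' theorem (\cite{Ha}, \cite[Theorem II.2.14]{Li}). Hence $\nu P_t$ and its limit points are associated.

Say that $f$ is \emph{dominated} by $g$ if $g+f$ and $g-f$ are both increasing. Following Newman \cite{Ne}, we note that under an associated measure this implies
\begin{equation}\label{newman}
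\var(f)\le\var(g),\qquad|\cov(f,w)|\le\cov(g,w)\quad\text{for increasing }w .
\end{equation}
Indeed $\cov(g+f,g-f)\ge0$ and $\cov(g\pm f,w)\ge0$. If flipping $\si_y$ changes $f$ by at most $2a_y$, then $f$ is dominated by $\sum_ya_y\si_y$. Thus a function supported in a finite set $A$ is dominated by $\|f\|_\infty\sum_{x\in A}\si_x$. Both $P_t$ and $\mu_\Lambda$ preserve increasing functions, so they preserve domination.

\subsection{Correlations at finite time}
The next lemma is a form of the well known spectral bound for factors of i.i.d.; compare \cite{LN,BSV}. Both families in it have mean zero, by symmetry.

\begin{lemma}\label{tempered}
Fix $t$, and let $Y_x$ be either $\si_{t,x}$ or $P_t\si_x(\eta)$ with $\eta\sim\nu$. For every invariant kernel $a$ of finite range,
\[
\bbE\Bigl[\Bigl(\sum_ya(o,y)Y_y\Bigr)^2\Bigr]\le\|a\|^2\,\bbE(Y_o^2).
\]
\end{lemma}

\begin{proof}
The kernel $C(x,y)=\bbE(Y_xY_y)$ is invariant and positive semidefinite. Its rows are summable by finite speed of propagation, so it defines a bounded operator. Its square root $S$ is again invariant. By mass transport the left side equals
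\[
\sum_v(aS)(o,v)^2=\sum_v(aS)(v,o)^2=\|aS\delta_o\|_2^2\le\|a\|^2C(o,o).\qedhere
\]
\end{proof}

On $\bbT$ we use the explicit form of this bound due to Backhausz, Szegedy and Vir\'ag \cite{BSV}. In a factor of i.i.d., the correlation at distance $n$ is at most $(n+1)b^{-n/2}$. The configuration at time $t$ is such a factor, through the graphical construction. Therefore
\begin{equation}\label{bsv}
\nu P_t(\si_x\si_y)\le(n+1)\,b^{-n/2},\qquad n=d(x,y).
\end{equation}
The same computation shows that the distance--$n$ adjacency operator of $\bbT$ has norm at most $2(n+1)b^{n/2}$. Hence $\|\Gamma\|<\infty$ on $\bbT$ when $\beta<\beta_1$.

\subsection{Dissipation of entropy}
We now run Holley's argument on finite approximations, as Shriver does in \cite{Sh}, but for each initial configuration separately.

Let $W$ be the vertex set of one of the finite graphs approximating $\cG$. Let $\mu^W$ be its Ising measure, $Q_t$ its heat--bath semigroup, and $f_t$ the density of $\delta_\eta Q_t$ with respect to $\mu^W$. With $\bbE$ denoting the average over uniform $\eta$, put
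\[
\Phi(t)=\frac1{|W|}\,\bbE\,\mu^W(f_t\log f_t),\qquad
D(t)=\frac1{|W|}\sum_{x\in W}\bbE\,\mu^W\bigl(\var_{\{x\}}\sqrt{f_t}\bigr).
\]
Here $\var_\Lambda$ is the variance under $\mu_\Lambda$. We have $0\le\Phi(t)\le\log2+\beta\Delta$. The inequality $(u-v)(\log u-\log v)\ge4(\sqrt u-\sqrt v)^2$ gives
\begin{equation}\label{diss}
\Phi'(t)\le-4D(t),\qquad\text{so that}\qquad\int_0^\infty D(t)\,dt\le\log2+\beta\Delta .
\end{equation}

Let $|g|\le1$ and $e=g-\mu_\Lambda g$. Since $\mu_\Lambda e=0$, the Cauchy--Schwarz inequality gives
\[
|Q_te(\eta)|=\bigl|\mu^W\bigl(e\,[f_t-(\mu_\Lambda\sqrt{f_t})^2]\bigr)\bigr|
\le4\,\mu^W\bigl(\var_\Lambda\sqrt{f_t}\bigr)^{1/2}.
\]
Let $\tau_k<\infty$ be the largest relaxation time of the dynamics in $B_k$, over all boundary conditions. Call $w\in W$ \emph{good} if its $(k+1)$--ball is isomorphic to $B_{k+1}$. Apply the Poincar\'e inequality in the $k$--ball $B_k(w)$ around each good $w$. Each vertex lies in at most $\Delta^{k+1}$ of these balls, so
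\begin{equation}\label{block}
\frac1{|W|}\sum_{w\text{ good}}\bbE\,\sup_{|g|\le1}\bigl|Q_t(g-\mu_{B_k(w)}g)(\eta)\bigr|^2\le16\,\tau_k\,\Delta^{k+1}D(t).
\end{equation}

\begin{lemma}\label{gibbs}
Let $g$ be local, $k\ge0$ and $e=g-\mu_{B_k}g$. Then $\int_0^\infty\nu\bigl((P_te)^2\bigr)\,dt<\infty$, and $P_te\to0$ $\nu$--almost surely. Consequently Theorem \ref{main} a) holds on $\cG$.
\end{lemma}

\begin{proof}
Fix $T$ and a large radius $R$. Place a copy of $e$ at each $w\in W$ whose $R$--ball is isomorphic to $B_R$, and integrate \eqref{block} over $[0,T]$. Let the finite graphs converge to $\cG$, and then let $R\to\infty$. By finite speed of propagation and \eqref{diss}, the integral $\int_0^T\nu((P_te)^2)\,dt$ is bounded uniformly in $T$.

So for almost every $\eta$ the function $t\mapsto P_te(\eta)$ is square integrable. It is also Lipschitz, with constant $\|\cL e\|_\infty$, and therefore it tends to zero. Applying this to all $k$ and all indicators $g$ of cylinder sets shows that the limit points of $\delta_\eta P_t$ satisfy the DLR equations. The statement for $\nu P_t$ follows by dominated convergence.
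\end{proof}

\section{Proof of Theorem \ref{main}}

Part \emph{a)} is contained in Lemma \ref{gibbs}. The rest is organized around the following class of measures.

\begin{definition}
$\cA_\beta$ is the set of Gibbs measures $\pi$ on $\bbT$ that are associated, invariant under automorphisms and spin flip, and satisfy $\pi(\si_x\si_y)\le(n+1)b^{-n/2}$ whenever $d(x,y)=n$.
\end{definition}

By section 2, every limit point of $\nu P_t$ belongs to $\cA_\beta$.

\subsection{Main argument}
We use four claims, proved in section 5. The first two are purely static.

\begin{claim}\label{c1}
If $\beta\le\beta_1$ and $\pi\in\cA_\beta$, then $\pi(\cdot\,|\,\cT)=\free$ almost surely. In particular $\pi=\free$, and this measure is extremal.
\end{claim}

\begin{claim}\label{c2}
If $\beta>\beta_1$ and $\pi\in\cA_\beta$, then $q(\pi)\ge q_*$.
\end{claim}

The other two concern the loss of memory and the speed of convergence.

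\begin{claim}\label{c3}
Let $\cG$ be a sofic transitive graph with $\|\Gamma\|<\infty$. For every local $f$ we have $\int_0^\infty\var_\nu(P_tf)\,dt<\infty$, and $P_tf-\nu P_t(f)\to0$ $\nu$--almost surely.
\end{claim}

\begin{claim}\label{c4}
On $\bbT$, the estimate \eqref{rate} holds for $\beta<\beta_1$.
\end{claim}

\subsubsection{The case $\beta\le\beta_1$}
By compactness and Claim \ref{c1}, $\nu P_t\to\free$. For local $f$, Jensen's inequality gives
\[
\|P_tf-\free(f)\|_{L^2(\nu)}\le\|P_t(f-\mu_{B_k}f)\|_{L^2(\nu)}+\|\mu_{B_k}f-\free(f)\|_{L^2(\nu P_t)} .
\]
As $t\to\infty$ the first term vanishes, by Lemma \ref{gibbs}. The second converges to the same norm in $L^2(\free)$, which vanishes as $k\to\infty$ because $\free$ is extremal. This proves the convergence in $L^2(\nu)$. For $\beta<\beta_1$ we have $\|\Gamma\|<\infty$, and Claims \ref{c3} and \ref{c4} complete the proof of \emph{b)}.

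\subsubsection{The case $\beta>\beta_1$}
Let $\pi$ be a limit point. Claim \ref{c2} gives \eqref{qlow}.

Let $U$ be an automorphism that translates a bi--infinite geodesic. By \eqref{newman}, the covariance of two local functions is bounded by a constant times the sum of the spin covariances between their supports. Hence $\pi$ is mixing under $U$. So are $\free$ and $\mu^\pm$, which are associated and have covariances at most $\theta^{d(x,y)}$. Now $\pi\ne\mu^\pm$ because $\pi(\si_o)=0$. Also $\pi\ne\free$, because $\theta^n>(n+1)b^{-n/2}$ for large $n$. Distinct ergodic measures are mutually singular.

Suppose that the extremal decomposition has an atom $\alpha$. Its translates under $U$ are atoms of the same mass, so some power of $U$ fixes $\alpha$. The event $\{\pi(\cdot\,|\,\cT)=\alpha\}$ is invariant under that power, so by mixing it has probability one. Then $m_o=\pi(\si_o)=0$, which contradicts \eqref{qlow}.

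If $\nu P_{s_j}\to\pi$, then $\bbE(\si_{s_j,o}\,\si_{s_j+\tau,o})\to\pi(\si_oP_\tau\si_o)$. Every pure state $\alpha$ is reversible, so
\[
\alpha(\si_oP_\tau\si_o)=\alpha\bigl((P_{\tau/2}\si_o)^2\bigr)\ge\alpha(\si_o)^2 .
\]
Averaging over $\alpha$ gives $\pi(\si_oP_\tau\si_o)\ge q(\pi)\ge q_*$.

Finally, let $\beta^{(j)}\downarrow\beta_1$ and $\pi_j\in\cA_{\beta^{(j)}}$. Every subsequential limit of $\pi_j$ belongs to $\cA_{\beta_1}$. By Claim \ref{c1}, $\pi_j$ therefore converges to the free state at $\beta_1$, whose parameter $q$ is zero. Formula \eqref{qinf} writes $q$ as an infimum of functions that are jointly continuous in the measure and in $\beta$. Hence $q(\pi_j)\to0$. This proves \emph{c)}. \qed

\section{Recursive analysis of the cavity fields}

Throughout this section $\pi\in\cA_\beta$ is fixed, and $\langle\cdot\rangle$ denotes expectation under $\pi$.

\subsection{The cavity fields}
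Define
\[
F(u)=\operatorname{artanh}(\theta\tanh u),\qquad R(u)=\theta u-F(u).
\]
A computation gives
\begin{equation}\label{Fprime}
F'(u)=\frac{\theta\,(1-\tanh^2u)}{1-\theta^2\tanh^2u}=\frac{\tanh(u+\beta)-\tanh(u-\beta)}2 .
\end{equation}
Thus $F'(0)=\theta$, and $F'$ is positive and strictly decreasing in $|u|$. Both $F$ and $R$ are odd and strictly increasing, and $|F|\le\beta$.

For a directed edge $x\to y$ put
\[
h^{(1)}_{x\to y}=\beta\sum_{z\sim x,\,z\ne y}\si_z,\qquad
h^{(k+1)}_{x\to y}=\sum_{z\sim x,\,z\ne y}F\bigl(h^{(k)}_{z\to x}\bigr).
\]
These are odd, increasing local functions, bounded by $b\beta$. Let $\Lambda$ be the set of vertices within distance $k-1$ of the edge $xy$. Summing over the other spins of $\Lambda$ shows that the law of the two spins $(s,s')$ at $x,y$ under $\mu_\Lambda^\si$ is proportional to
\[
\exp\bigl(\beta ss'+h^{(k)}_{x\to y}s+h^{(k)}_{y\to x}s'\bigr).
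\]
This law converges almost surely as $k\to\infty$, and it determines the two fields continuously. So the limits $h_{x\to y}=\lim_kh^{(k)}_{x\to y}$ exist almost surely, and
\begin{equation}\label{bp}
h_{x\to y}=\sum_{z\sim x,\,z\ne y}F(h_{z\to x}).
\end{equation}
In the same way, the marginal of $\pi(\cdot\,|\,\cT)$ on a finite subtree is the Ising measure on that subtree with an extra field $F(h_{z\to x})$ at $x$ for each edge $z\to x$ entering it. In particular, for any neighbor $y$ of $x$,
\begin{equation}\label{H}
m_x=\tanh H_x,\qquad H_x=h_{x\to y}+F(h_{y\to x}),\qquad|H_x|\le(b+1)\beta .
\end{equation}

\subsection{Estimates on covariances}
Each $h_{x\to y}$ and each $H_x$ is a bounded limit of odd increasing local functions. Association and symmetry therefore give the following rule, which we use repeatedly:
\begin{equation}\label{pos}
\text{\emph{odd, continuous, nondecreasing functions of the fields have $\langle fg\rangle\ge0$.}}
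\end{equation}
Put $L=\cosh^2((b+1)\beta)$.

\begin{lemma}\label{upper}
If $d(x,x')=n$, then $0\le\langle h_{x\to y}h_{x'\to y'}\rangle\le L^2(n+1)b^{-n/2}$.
\end{lemma}

\begin{proof}
The function $L\tanh u-u$ is nondecreasing for $|u|\le(b+1)\beta$. By \eqref{H} and \eqref{pos},
\[
\langle h_{x\to y}h_{x'\to y'}\rangle\le\langle H_xH_{x'}\rangle\le L^2\langle m_xm_{x'}\rangle .
\]
The FKG inequality in the pure states gives $\langle m_xm_{x'}\rangle\le\langle\si_x\si_{x'}\rangle$. Now use the definition of $\cA_\beta$.
\end{proof}

The next lemma says that the nonlinear term $R$ detects any correlation that the field itself has. It is what allows us to reach the critical point.

\begin{lemma}\label{detect}
Let $v$ be a cavity field and $Z$ a finite sum of cavity fields. For $\e>0$ put $c_\e=\theta-F'(\e)>0$. Then
\[
\langle R(v)Z\rangle\ge c_\e\bigl(\langle vZ\rangle-\e\,\langle Z^2\rangle^{1/2}\bigr).
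\]
\end{lemma}

\begin{proof}
Let $\psi(u)=\max\{-\e,\min\{u,\e\}\}$. Since $R'(u)\ge c_\e$ for $|u|\ge\e$, the odd function $R(u)-c_\e(u-\psi(u))$ is nondecreasing. Apply \eqref{pos}, and bound $\langle\psi(v)Z\rangle$ by $\e\langle Z^2\rangle^{1/2}$.
\end{proof}

\subsection{Fields that face each other}
Fix a geodesic $x_0,x_1,x_2,\dots$ and put $v=h_{x_0\to x_1}$ and $u_n=h_{x_n\to x_{n-1}}$. For $n\ge2$ define
\[
a_n=b^{n/2}\langle vu_n\rangle,\qquad r_n=b^{n/2}\langle R(v)u_n\rangle=b^{n/2}\langle vR(u_n)\rangle .
\]
The two expressions for $r_n$ agree because an automorphism reverses the path from $x_0$ to $x_n$. Both sequences are nonnegative.

\begin{proposition}\label{facing}
If $\beta\le\beta_1$, then $a_2=0$.
\end{proposition}

\begin{proof}
Expand $u_n$ by \eqref{bp}. Jointly with $v$, each of the $b$ terms has the law of $F(u_{n+1})=\theta u_{n+1}-R(u_{n+1})$. Hence
\begin{align*}
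\langle vu_n\rangle&=b\theta\,\langle vu_{n+1}\rangle-b\,\langle vR(u_{n+1})\rangle,\\
\langle R(v)u_n\rangle&=b\theta\,\langle R(v)u_{n+1}\rangle-b\,\langle R(v)R(u_{n+1})\rangle .
\end{align*}
Since $b\theta\le\sqrt b$, and all these expectations are nonnegative by \eqref{pos}, we obtain
\[
a_{n+1}\ge a_n+r_{n+1},\qquad r_{n+1}\ge r_n .
\]
It follows that
\begin{equation}\label{growth}
a_N\ge(N-n)\,r_n,\qquad N\ge n\ge2 .
\end{equation}
Lemma \ref{upper} gives $a_N\le L^2(N+1)$. Letting $N\to\infty$ in \eqref{growth}, we find that $r_n\le L^2$ for all $n$.

Consider the $b^{n-1}$ vertices $z$ at distance $n$ from $x_0$ whose path to $x_0$ passes through $x_1$. Let $Z_n$ be the sum of the fields leaving these vertices in the direction of $x_0$. By invariance,
\[
\langle vZ_n\rangle=b^{n/2-1}a_n,\qquad\langle R(v)Z_n\rangle=b^{n/2-1}r_n .
\]
The distance between two of these vertices is $2j$ with $0\le j\le n-1$, and each vertex has at most $b^j$ partners at distance $2j$. By Lemma \ref{upper},
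\[
\langle Z_n^2\rangle\le b^{n-1}\sum_{j=0}^{n-1}b^j\,L^2(2j+1)\,b^{-j}=L^2n^2b^{n-1}.
\]
Lemma \ref{detect} now yields
\begin{equation}\label{key}
r_n\ge c_\e\bigl(a_n-\e L\sqrt b\,n\bigr)\qquad\text{for all }\e>0,\ n\ge2 .
\end{equation}
Since $r_n$ is bounded and $\e$ is arbitrary, \eqref{key} forces $a_n/n\to0$. Then \eqref{growth} gives $r_2=0$. Using \eqref{key} once more, with $n=2$, we get $a_2\le2\e L\sqrt b$ for every $\e>0$.
\end{proof}

\section{Proof of Claims 1--4}

\noindent{\bf Claim \ref{c1}}.
Two distinct fields entering the same vertex have the joint law of $(v,u_2)$. By \eqref{pos} and Proposition \ref{facing},
\[
0\le\langle F(v)F(u_2)\rangle\le\theta^2\langle vu_2\rangle=0 .
\]
Thus the terms in \eqref{bp} are orthogonal, and
\[
\langle v^2\rangle=b\,\langle F(v)^2\rangle .
\]
This is the familiar situation of independent boundary data, as in \cite{PP}. We have $b\theta^2\le1$, and $|F(u)|<\theta|u|$ for $u\ne0$. So the identity can hold only if $v=0$ almost surely. Then all fields vanish, and the marginal of $\pi(\cdot\,|\,\cT)$ on every finite subtree is the free one. \qed

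\medskip\noindent{\bf Claim \ref{c2}}.
Given $\cT$, the spins along the geodesic form a Markov chain. The conditional mean of $\si_{x_i}$ given the earlier spins is $\tanh(u_i+\beta\si_{x_{i-1}})$. By \eqref{Fprime} this is an affine function of $\si_{x_{i-1}}$ with slope $F'(u_i)$. Therefore
\[
\cov(\si_{x_0},\si_{x_n}\,|\,\cT)=(1-m_{x_0}^2)\prod_{i=1}^nF'(u_i).
\]
We have $1-m_{x_0}^2\ge1/L$ and $\langle m_{x_0}m_{x_n}\rangle\ge0$. By Jensen's inequality and invariance,
\[
(n+1)b^{-n/2}\ge\langle\si_{x_0}\si_{x_n}\rangle\ge L^{-1}\exp\bigl(n\langle\log F'(v)\rangle\bigr).
\]
Letting $n\to\infty$ gives $\langle\log F'(v)\rangle\le-\frac12\log b$. Since $F'(u)\ge\theta\cosh^{-2}u\ge\theta e^{-u^2}$, we obtain $\langle v^2\rangle\ge\log(\theta\sqrt b)$.

By \eqref{H} and \eqref{pos}, $\langle H_o^2\rangle\ge\langle v^2\rangle$. With $M=(b+1)\beta$, concavity of $\tanh$ on $[0,M]$ gives $|m_o|\ge|H_o|\tanh(M)/M$. This proves \eqref{qlow}. \qed

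\medskip\noindent{\bf Claim \ref{c3}}.
For $k\ge1$ put
\[
g_k=\mu_{B_{k-1}}\si_o,\qquad\ell_k=\sum_{y:\,d(o,y)=k}\Gamma(o,y)\,\si_y .
\]
By Lemma \ref{dss}, $g_k$ is dominated by $\ell_k$. Hence $P_tg_k$ is dominated by $P_t\ell_k$. The functions $P_t\ell_k$ are increasing, so their covariances under $\nu$ are nonnegative. Write $\chi(t)=\var_\nu(P_t\si_o)$. By \eqref{newman} and Lemma \ref{tempered},
\begin{equation}\label{spheres}
\sum_{k=1}^N\var_\nu(P_tg_k)\le\var_\nu\Bigl(\sum_{k=1}^NP_t\ell_k\Bigr)\le\|\Gamma\|^2\chi(t).
\end{equation}
Here we used that truncating a nonnegative kernel does not increase its norm.

Now write $\si_o=g_k+e_k$. All these functions are odd, so
\[
N\chi(t)\le2\|\Gamma\|^2\chi(t)+2\sum_{k=1}^N\nu\bigl((P_te_k)^2\bigr).
\]
Take $N\ge2\|\Gamma\|^2+1$. Lemma \ref{gibbs} then shows that $\chi$ is integrable. If $f$ is supported in $A$, then \eqref{newman} gives $\var_\nu(P_tf)\le\|f\|_\infty^2|A|^2\chi(t)$. Almost sure convergence follows as in Lemma \ref{gibbs}, since $t\mapsto P_tf(\eta)-\nu P_t(f)$ is Lipschitz. \qed

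\medskip\noindent{\bf Claim \ref{c4}}.
The idea is to bound the entropy that remains to be dissipated by a power of the current dissipation. Fix $\lambda$ with $\theta\sqrt b<\lambda<1$. Below, $C$ depends only on $b$ and $\beta$. We use the bound $\tau_k\le C^k$ for the relaxation time on trees \cite{BKMP}.

Fix a large $T$, and take for $W$ a $(b+1)$--regular graph of large girth. All times below are at most $3T$, and all radii depend only on $T$ and $f$. The symbol $o(1)$ denotes an error that vanishes as the girth grows, uniformly in these times. Let $d_j(t)$ be the $\nu$--average of the total variation distance between the marginals of $\delta_\eta P_t$ and $\free$ on $B_j$.

\smallskip\emph{Step 1: local distance.}
The field $h^{(i)}_{x\to y}$ is dominated by $\beta\theta^{i-1}$ times a sum of $b^i$ spins at depth $i$ behind $x$. By \eqref{newman} and \eqref{bsv}, summed as for $Z_n$ above, its norm in $L^2(\nu P_t)$ is at most $C(i+1)(\theta\sqrt b)^i\le C\lambda^i$.

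For $1\le j\le k$, the marginal of $\mu_{B_k}^\si$ on $B_j$ is the free measure with fields $h^{(k+1-j)}$ at the leaves. Its distance from the free measure is at most the sum of the absolute values of these fields. Together with \eqref{block} this gives
\begin{equation}\label{step1}
d_j(t)\le C^k\sqrt{D(t)}+Cb^j\lambda^{k-j}+o(1).
\end{equation}

\smallskip\emph{Step 2: entropy.}
We claim that there is a number $\Phi_*$, depending on $W$ and $j$ but not on $t$, such that
\begin{equation}\label{step2}
|\Phi(t)-\Phi_*|\le C\lambda^{2j}+C\bigl(d_{j+1}(t)+C^j\sqrt{D(t)}\bigr)^{1/2}+o(1).
\end{equation}
Up to a constant, $\Phi(t)$ is the mean energy per site minus the mean Shannon entropy per site of $\delta_\eta Q_t$. The energy is within $Cd_{j+1}(t)+o(1)$ of its value under $\free$.

For the entropy we apply the chain rule in a uniformly random order of $W$, as in \cite{AP}. Let $S$ be the set of vertices of $B_j(w)$ that precede $w$. The contribution of $w$ lies between the conditional entropies
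\[
\mathsf H\bigl(\si_w\,|\,\si_S,\si_{W\setminus B_j(w)}\bigr)\qquad\text{and}\qquad\mathsf H(\si_w\,|\,\si_S).
\]
The conditional entropy of a binary variable changes by at most $C\sqrt\delta$ when the joint law changes by $\delta$ in total variation, whatever the size of the conditioning variable. (Couple the two laws, and condition also on whether they agree.) So in the upper bound we may replace the law by $\free$. In the lower bound we first resample $B_j(w)$ from its Gibbs measure, using \eqref{block}. After this, only the spins on the outer boundary $\partial B_j(w)$ matter in the conditioning on $W\setminus B_j(w)$, and we may again replace the law by $\free$. Averaged over $w$ and $\eta$, these replacements cost at most the last two terms of \eqref{step2}.

Under $\free$ the two bounds differ by the conditional mutual information of $\si_o$ and $\si_{\partial B_j}$ given $\si_S$. Conditional probabilities of a single spin are bounded away from $0$ and $1$. So this information is at most $C$ times the mean conditional variance, given $\si_S$, of $\free(\si_o\,|\,\si_S,\si_{\partial B_j})$. The free measure conditioned on $\si_S$ is associated, by FKG. Lemma \ref{dss} and \eqref{newman} therefore bound this variance by
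\[
\theta^{2j+2}\sum_{y,y'\in\partial B_j}\theta^{d(y,y')}\le C(b\theta^2)^j\le C\lambda^{2j}.
\]
This proves \eqref{step2}.

\smallskip\emph{Step 3: conclusion.}
By \eqref{diss} there are $s_1\in[T/2,T]$ and $s_2\in[2T,3T]$ with $D(s_i)\le C/T$. Take $j=\lfloor c\log T\rfloor$ and $k=Kj$, with $K$ large and then $c$ small. Take the girth so large that the errors $o(1)$ are below $1/T$. By \eqref{step1} and \eqref{step2}, for some $\delta=\delta(b,\beta)>0$,
\[
4\int_T^{2T}D(t)\,dt\le\Phi(s_1)-\Phi(s_2)\le CT^{-2\delta}.
\]
So $D(s)\le CT^{-\delta}$ for some $s\in[T,T+T^{-\delta}]$. Apply \eqref{step1} at time $s$, now with a fixed $j$ such that $B_j$ contains the support of $f$, and with $k=\lfloor c'\log T\rfloor$ for a small $c'$. This gives $d_j(s)\le C_fT^{-\gamma}$ for some $\gamma\in(0,\delta]$ depending only on $b$ and $\beta$. Since $|P_Tf-P_sf|\le\|\cL f\|_\infty T^{-\delta}$, the estimate \eqref{rate} follows. \qed

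\section{An extension to transitive graphs}

\subsection{Results}
Let $\cG$ be as in section 2, and let $\rho$ be the spectral radius of its simple random walk. By Kesten's criterion, $\rho<1$ exactly when $\cG$ is nonamenable. Part \emph{a)} of Theorem \ref{main} was already proved on $\cG$.

\begin{theorem}\label{general}
Let $\cG$ be an infinite, connected, sofic transitive graph of finite degree.
\begin{enumerate}[a)]
\item If $\|\Gamma\|<\infty$, then $\delta_\eta P_t\to\free$ for $\nu$--almost every $\eta$.
\item If $\tanh\beta>\rho$, then every limit point $\pi$ of $\nu P_t$ is a non--extremal Gibbs measure with $q(\pi)>0$, and $\pi\ne\free$.
\item $\nu P_t\to\free$ for every $\beta$ if and only if $\cG$ is amenable.
\end{enumerate}
\end{theorem}

On $\bbT$ the hypothesis of \emph{a)} is exactly $\beta<\beta_1$. In general, Fisher's bound \cite{Fi} gives $\Gamma\le\sum_n(\theta A)^n$ entrywise, where $A$ is the adjacency operator. So \emph{a)} applies whenever $\theta\|A\|<1$. For example, on $\bbT\times\bbZ^d$ it applies for $\theta<(2\sqrt b+2d)^{-1}$, while $\mu^+\ne\mu^-$ as soon as $\theta>1/b$.

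\subsection{Symmetric pure states}
On graphs with cycles there are no cavity fields. We replace them by the following static fact, which needs neither transitivity nor soficity.

\begin{proposition}\label{unique}
On any connected, locally finite graph, an extremal Gibbs measure $\pi$ that is invariant under spin flip equals $\free$.
\end{proposition}

\begin{proof}
Write $\pi=\lim_n\mu^\tau_{\Lambda_n}$. Since $\pi(\si_x)=0$, Lemma \ref{dss}, which holds on any graph, gives
\begin{equation}\label{below}
\pi(\si_x\si_y)\le\free(\si_x\si_y).
\end{equation}
We prove a comparison in the opposite direction through the Edwards--Sokal coupling \cite{Gr}. Put $p=1-e^{-2\beta}$. Given $\si\sim\pi$, open each edge with equal spins independently with probability $p$. Call $\phi_\pi$ the law of the set of open edges.

Fix a finite set $\Lambda$. The marginal of $\mu^\tau_{\Lambda_n}$ on $\Lambda$ has the form
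\[
J_n(\si)\exp\Bigl(\beta\sum_{xy\in E,\ x,y\in\Lambda}\si_x\si_y\Bigr),
\]
where $J_n$ is obtained by summing the remaining Boltzmann factors over $\Lambda_n\setminus\Lambda$. Marginals of log--supermodular functions are log--supermodular, by the four functions theorem. Hence the marginal of $\pi$ has the same form, with a positive log--supermodular function $J$. Flip invariance makes $J$ even.

Let $xy$ be an edge in $\Lambda$, and condition on the states of all other edges in $\Lambda$. The $\phi_\pi$--probability that $xy$ is open is
\[
\frac{ps}{ps+1-p}.
\]
Here $s$ is the probability that $\si_x=\si_y$ under the weight $J$, restricted to configurations that are constant on the clusters formed by the other open edges. This restricted measure is symmetric and satisfies the FKG lattice condition. So $s\ge\frac12$ always, and $s=1$ if $x$ and $y$ lie in the same cluster.

For constant $J$ these bounds are equalities. They then describe the free random cluster measure on $\Lambda$, whose conditional probabilities increase with the configuration. By Holley's criterion \cite[Chapter 2]{Gr}, $\phi_\pi$ dominates that measure. Letting $\Lambda\uparrow V$, we conclude that $\phi_\pi$ dominates $\phi_{\free}$.

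The edge $xy$ is open with probability $p(1+\pi(\si_x\si_y))/2$. By \eqref{below}, the two ordered measures have the same one--edge marginals, so they coincide. For every finite set $I$ of edges,
\[
\phi_\pi(\text{all edges of $I$ are open})=p^{|I|}\,\pi(\si_x=\si_y\text{ for all }xy\in I).
\]
Thus the products $(\si_x\si_y)_{xy\in E}$ have the same law under $\pi$ and $\free$. Both measures are flip invariant and the graph is connected, so $\pi=\free$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Let $\pi$ be a limit point of $\nu P_t$. It is an associated Gibbs measure, invariant under automorphisms and spin flip. We first note that
\begin{equation}\label{dich}
q(\pi)=0\quad\Longleftrightarrow\quad\pi\text{ is extremal}\quad\Longrightarrow\quad\pi=\free .
\end{equation}
An extremal $\pi$ has $m_o=\pi(\si_o)=0$. Conversely, suppose that $q(\pi)=0$, and let $f$ be supported in a finite set $A$. Then $\mu_\Lambda f$ is dominated by $\|f\|_\infty\sum_{x\in A}\mu_\Lambda\si_x$, whose variance tends to zero as $\Lambda\uparrow V$. By \eqref{newman}, $\pi(f\,|\,\cT)$ is constant, so $\pi$ is extremal. The last implication is Proposition \ref{unique}.

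\smallskip\emph{a)} Repeat the proof of \eqref{spheres} under the measure $\nu P_t$, using Lemma \ref{tempered} with $Y_x=\si_{t,x}$. This gives $\sum_{k\le N}\nu P_t(g_k^2)\le\|\Gamma\|^2$ for all $N$ and $t$. The bound passes to $\pi$, so $q(\pi)=0$ by \eqref{qinf}. By \eqref{dich}, $\nu P_t\to\free$. Claim \ref{c3} upgrades this to almost sure convergence.

\smallskip\emph{b)} Apply Lemma \ref{tempered} to the transition kernel of the random walk. By the Cauchy--Schwarz inequality, $\Delta^{-1}\sum_{y\sim o}\pi(\si_o\si_y)\le\rho$. Under $\free$ the same average is at least $\tanh\beta$, by Griffiths' inequality. So $\pi\ne\free$, and \eqref{dich} gives the rest.

\smallskip\emph{c)} If $\cG$ is nonamenable, \emph{b)} applies for large $\beta$. If $\cG$ is amenable, Raoufi's theorem \cite{Ra} states that every automorphism--invariant Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$. Flip invariance then gives $\pi=\frac12(\mu^++\mu^-)=\free$. \qed

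\section{Open problems}

The first problem is to remove transitivity, starting with the rooted tree of \cite{CM}. Both Lemma \ref{tempered} and Lemma \ref{gibbs} average over the position of the origin, so they cannot see a single exceptional vertex. Some care is needed here, since Glauber dynamics on trees with inhomogeneous couplings can have stationary measures that are not Gibbs \cite{LT}.

The second concerns speed. We expect \eqref{rate} to hold with an exponential rate. At $\beta=\beta_1$ we have neither a rate nor almost sure convergence.

For $\beta>\beta_1$ we do not know whether the limit point is unique, whether $q(\pi)\le C(\beta-\beta_1)$, or whether the initial configuration is eventually forgotten. Theorem \ref{main} shows that a spin at a late time remains correlated with its future over any fixed interval. It does not decide whether $\bbE(\si_{s,o}\si_{t,o})\to0$ when $s$ is fixed and $t\to\infty$.

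Finally, it is natural to ask whether the condition $\|\Gamma\|<\infty$ marks the exact threshold on every nonamenable transitive graph, as it does on the tree.

\end{document}
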